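\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\RH}{\mathrm{H}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ov}{\overline}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the Selmer parity formula for the Jacobian varieties of Fermat curves}
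\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an odd prime $p$ and a $p$-th power-free integer $\delta$ prime to $p$. For the quotients $y^p=x^r(\delta-x)^s$ of the Fermat curve $X^p+Y^p=\delta$, we show that the root number of the Jacobian agrees with the parity given by descent at the prime of $\Q(\mu_p)$ above $p$. Shu proved this when $p\geq5$ is regular and the primes dividing $\delta$ are inert over the real subfield. Our proof is much shorter and needs neither condition. It evaluates one Gauss sum, and it writes down $(p+3)/2$ points of the curve over one quadratic extension of $\Q_p(\mu_p)$.
\end{abstract}

\maketitle

\noindent{\bf Notations.} Throughout, $p$ is an odd prime, $g=(p-1)/2$, $\e(x)=e^{2\pi ix}$ and $\omega=\e(1/p)$. We put $K=\Q(\omega)$, $F=K\cap\mathbb{R}$ and $\Pi=\omega-\ov\omega$. Thus $\Pi$ generates the prime of $\CO_K$ above $p$, the different of $K$ is $(p/\Pi)$, and
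\[\ov\Pi=-\Pi,\qquad \omega^2\equiv1+\Pi \pmod{\Pi^2}.\]
Without subscripts, $\N$ and $\Tr$ are taken from $K$ to $\Q$, and $\dim$ is taken over $\F_p$. The automorphism $\omega\mapsto\omega^h$ of $K$ is $\sigma_h$. For a rational $p$-adic unit $a$, we write $\leg{a}{p}$ for the Legendre symbol and $q(a)=(a^{p-1}-1)/p\in\F_p$ for the Fermat quotient, so that $q(ab)=q(a)+q(b)$. If complex conjugation acts on an $\F_p$-vector space $M$, its eigenspaces are $M^+$ and $M^-$.

\section{Introduction}
Fix a nonzero $p$-th power-free integer $\delta$, and positive integers $r,s,t$ with sum $p$. The Fermat curve $X^p+Y^p=\delta$ maps, by $(x,y)=(X^p,X^rY^s)$, onto the smooth projective curve $C$ of genus $g$ with affine equation
\[y^p=f(x),\qquad f(x)=x^r(\delta-x)^s.\]
Through the automorphism $(x,y)\mapsto(x,\omega y)$, the ring $\CO_K$ acts on the Jacobian $J$ of $C$. By Weil \cite{Weil}, the $L$-function of $J_{/\Q}$ is that of a Hecke character of $K$. We write $\epsilon_{r,s,t;\delta}=\pm1$ for the sign in its functional equation. On the arithmetic side, put
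\[S_{r,s,t;\delta}=\dim_K J(K)\otimes_{\CO_K}K+\dim\Sha(J_{/K})[\Pi].\]
The conjecture of Birch and Swinnerton-Dyer leads one to expect that
\begin{equation}\label{pc}
\epsilon_{r,s,t;\delta}=(-1)^{S_{r,s,t;\delta}}.
\end{equation}

For $p=3$ the two sides were studied by Birch and Stephens \cite{BS} and by Satg\'e \cite{Satge}. For $\delta=1$ the descent is due to Faddeev \cite{Fad} (see also McCallum \cite{McC}), and the root number to Gross and Rohrlich \cite{GR,Roh}. Stoll \cite{St1,St2} computed Selmer groups and root numbers for hyperelliptic twists of the curve with $r=s=1$, and Yanagihara \cite{Yan} has treated root numbers in prime power degree. The closest work is that of Shu, whose main theorem \cite[Theorem 1.1]{Shu} states that \eqref{pc} holds if $p\geq5$ is regular and
\[\text{every prime of $K$ that divides $\delta$ is inert over $F$.}\leqno{(\mathbf I)}\]
Since $\Pi$ is ramified over $F$, Hypothesis $(\mathbf I)$ forces $p\nmid\delta$. Shu's theorem is therefore contained in the following one, of which we give a short proof.

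\begin{thm}\label{main}
For every odd prime $p$, every triple $(r,s,t)$ of positive integers with sum $p$, and every $p$-th power-free integer $\delta$ prime to $p$, one has
\[\epsilon_{r,s,t;\delta}=(-1)^{S_{r,s,t;\delta}}.\]
\end{thm}

We assume $p\nmid\delta$ from now on. Both sides of \eqref{pc} are governed by the value of $f$ at its critical point $x_0\neq0,\delta$. Put
\[n=r+s,\qquad x_0=\frac{r\delta}{n},\qquad A=f(x_0)=\frac{r^rs^s\delta^n}{n^n},\]
let $d\in\{0,1,\dots,p-1\}$ represent $q(A)$, and set
\[\beta=\begin{cases}1&\text{if $2rsnd$ is a nonzero square modulo $p$,}\\0&\text{otherwise.}\end{cases}\]
Let $k$ be the number of primes of $K$ dividing $\delta$, and $k_0$ the number of these that are inert over $F$.

In \S2 we write down the Hecke character on principal ideals. In \S3 we substitute it into Hecke's formula for the root number, and obtain Shu's formula for $p\nmid\delta$ in the following form.

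\begin{thm}\label{root}
We have $\displaystyle\epsilon_{r,s,t;\delta}=(-1)^{k+\beta}\leg2p$.
\end{thm}

In \S4 we regard the Selmer group $\Sel=\Sel(J_{/K},\Pi)$ of the isogeny $\Pi$ as a subgroup of $K^\times/K^{\times p}$. It is stable under complex conjugation, and for its parity it is enough to compare the two eigenspaces.

\begin{thm}\label{selmer}
We have $\displaystyle\dim\Sel^+-\dim\Sel^-=k_0-1+\fl{\frac{p+1}{4}}+(-1)^g\beta$.
\end{thm}

In \S5 we deduce Theorem \ref{main}. We also show that $\Sel^-=0$ under Shu's hypotheses, which recovers the exact dimension formula \cite[Theorem 1.6]{Shu}.

The argument departs from that of \cite{Shu} in three places.
\begin{enumerate}
\item The root number is obtained there from local constants, by means of the results of Coleman--McCallum, Fr\"ohlich--Queyrut and Rohrlich and of explicit formulae for the wild Hilbert symbol. Here the wild part of the character is read off from the unit $\omega$, and all the primes dividing $\delta$ are handled by one congruence.
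\item The Kummer image at $p$ is obtained there, following Faddeev, by examining all points of $C$ over all extensions of $K_\Pi$ of degree at most $g$, in five cases with further subcases. Here we only exhibit a basis. It comes from the single congruence \eqref{key}.
\item The Selmer group is determined there with cyclotomic units and Bernoulli numbers. Here its parity comes from global duality over $F$, which is why regularity and $(\mathbf I)$ are not needed.
\end{enumerate}

Several of the ideas are borrowed. The expansion of $f$ at $x_0$ is one of the cases in \cite{Fad} and \cite[\S4.3]{Shu}, and the dimension of the local Kummer images is found by self-duality in \cite[\S4.1]{Shu}. Eisenstein's reciprocity law was applied to root numbers in the hyperelliptic case by Stoll \cite{St2}. The identities of Lemma \ref{type} are known: the first is a form of Lerch's congruence, and the second is \cite[Proposition 4]{Roh}. Fixing a root of unity in a Gauss or Jacobi sum by a congruence is a classical device. Expressing a Selmer parity by local terms through an isogeny goes back to Cassels \cite{Cas}; see also \cite{DD}. Finally, Nekov\'a\v{r} \cite{Nek} has proved very general parity theorems for the $p^\infty$-Selmer groups of abelian varieties with real multiplication, by much deeper methods. We make no use of them, and our claim is the simplicity of the proof rather than the wider range of the statement.

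The results that we quote are standard, and each is stated where it is used. No result of \cite{Shu} is assumed.

\section{The Hecke Character of the Jacobian}
\subsection{The CM type}
For $1\leq h\leq p-1$ put
\[c(h)=\fl{\frac{nh}{p}}-\fl{\frac{rh}{p}}-\fl{\frac{sh}{p}}\in\{0,1\},\qquad \Phi=\{h: c(h)=0\},\qquad \Theta=\sum_{h\in\Phi}\sigma_h^{-1}.\]
Since $c(h)+c(p-h)=1$, the set $\Phi$ contains exactly one of $h$ and $p-h$. We need the effect of $\Theta$ on $\omega$ and on $\Pi$.

\begin{lem}\label{type}
We have
\[\omega^\Theta=\omega^{q(r^rs^s/n^n)}\qquad\text{and}\qquad \frac{\Pi^\Theta}{|\Pi^\Theta|}=-\leg{-2rsn}{p}i^g.\]
\end{lem}
\begin{proof}
Let $a\in\{r,s,n\}$. The numbers $ah-p\fl{ah/p}$ are a permutation of $1,\dots,p-1$. Taking their product modulo $p^2$ gives Lerch's congruence
\[\sum_{h=1}^{p-1}h^{-1}\fl{ah/p}\equiv a\,q(a)\pmod p.\]
As $\sum_hh^{-1}\equiv0$, we get $\sum_{h\in\Phi}h^{-1}=\sum_h(1-c(h))h^{-1}\equiv rq(r)+sq(s)-nq(n)$. This is the first identity.

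Since $\sigma_h\Pi=2i\sin(2\pi h/p)$, we have $\Pi^\Theta/|\Pi^\Theta|=\nu i^g$, where $\nu$ is the product of the signs that occur when the residues $h^{-1}$, $h\in\Phi$, are written as $\pm1,\pm2,\dots,\pm g$. On the other hand, $\Phi$ consists of the residues $(-1)^{c(h)}h$ for $h=2,4,\dots,p-1$. Eisenstein's form of Gauss's lemma says that $\leg ap=\prod_{h\text{ even}}(-1)^{\fl{ah/p}}$. Therefore
\[\prod_{h\in\Phi}h^{-1}\equiv\nu\,g!,\qquad\prod_{h\in\Phi}h\equiv\leg{rsn}{p}2^g\,g!\pmod p.\]
Multiplying these and using Wilson's congruence $(g!)^2\equiv-(-1)^g$, we find $\nu=-\leg{-2rsn}{p}$.
\end{proof}

\subsection{Jacobi sums}
For a prime $V\nmid p$ of $K$, let $\chi_V$ be the character of $(\CO_K/V)^\times$ with values in $\mu_p$ such that $\chi_V(x)\equiv x^{(\N V-1)/p}\pmod V$. The power residue symbol is $\leg{\alpha}{\fa}_p=\prod_{V\mid\fa}\chi_V(\alpha)^{\ord_V\fa}$. For $V\nmid p\delta$ put
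\[j(V)=-\sum_{x\in\CO_K/V,\ x\neq0,1}\chi_V(x)^r\chi_V(1-x)^s,\qquad\psi(V)=\chi_V(\delta)^nj(V),\]
and extend $j$ and $\psi$ multiplicatively. We use three classical facts.
\begin{itemize}
\item (Weil \cite{Weil}.) The $L$-function of $J_{/\Q}$ is $L(w,\psi)=\sum_\fa\psi(\fa)\N\fa^{-w}$.
\item (Stickelberger; see \cite{Weil} or \cite[Chapter 14]{IR}.) The number $j(\fa)$ generates the ideal $\fa^\Theta$, and all its conjugates have absolute value $\N\fa^{1/2}$.
\item (Eisenstein reciprocity \cite[Chapter 14, Theorem 1]{IR}.) If $\alpha\in\CO_K$ is prime to $p\delta$ and congruent to a rational integer modulo $\Pi^2$, then $\leg{\delta}{\alpha}_p=\leg{\alpha}{\delta}_p$. (For a unit $\alpha$, apply the law to $\ell\alpha$ and to $\ell$, where $\ell\nmid p\delta$ is a rational prime.)
\end{itemize}

Let $m$ be the product of the rational primes dividing $\delta$. Define a character $\rho$ of $(\CO_K/m)^\times$ and a character $\xi$ of $(\CO_K/\Pi^2)^\times=\F_p^\times\times\mu_p$ by
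\[\rho(\alpha)=\leg{\alpha}{\delta}_p^{n},\qquad\xi(a\omega^u)=\leg ap\omega^{-du}.\]
Put $\gamma=1$ if $d=0$ and $\gamma=\Pi$ otherwise, so that $\xi$ has conductor $(\gamma\Pi)$. The conductor of $\rho$ is $(m)$, because $p\nmid n\ord_V\delta$ for each $V\mid\delta$.

\begin{prop}\label{character}
For every $\alpha\in\CO_K$ prime to $p\delta$, we have $\psi((\alpha))=\xi(\alpha)\rho(\alpha)\alpha^\Theta$.
\end{prop}
\begin{proof}
Expanding the product below shows that
\[\N V-j(V)=\sum_{x\neq0,1}\bigl(\chi_V(x)^r-1\bigr)\bigl(\chi_V(1-x)^s-1\bigr)\equiv0\pmod{\Pi^2}.\]
Hence $j(\fa)\equiv1\pmod{\Pi^2}$ for all $\fa$. Suppose first that $\alpha\equiv a\pmod{\Pi^2}$ with $a\in\Z$. The quotient $j((\alpha))/\alpha^\Theta$ is a unit whose conjugates all have absolute value $1$, so it is a root of unity. It is congruent to $a^{-g}\equiv\leg ap$ modulo $\Pi^2$. The roots of unity of $K$ are distinct modulo $\Pi^2$, so it equals $\leg ap$. Eisenstein reciprocity now gives the formula for such $\alpha$.

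Every $\alpha$ prime to $p\delta$ is such an element times a power of $\omega$, so it remains to treat $\alpha=\omega$. The map $a\mapsto(a-1)/p$ is a homomorphism from the multiplicative monoid $1+p\Z$ to $\F_p$, whence $\leg{\omega}{\fa}_p=\omega^{(\N\fa-1)/p}$. Thus $\rho(\omega)=\omega^{nq(\delta)}$, and Lemma \ref{type} gives
\[\xi(\omega)\rho(\omega)\omega^\Theta=\omega^{-d+q(A)}=1=\psi((\omega)).\qedhere\]
\end{proof}

\section{Root Numbers}
We recall Hecke's formula \cite[\S3.3]{Miy}. Suppose that $\psi((\alpha))=\psi_\ff(\alpha)\alpha^\Theta$ with $\psi_\ff$ a primitive character modulo $\ff$, and that the product of $\ff$ and the different has a generator $\eta$. Then the completed $L$-function satisfies $\Lambda(w,\psi)=\epsilon\,\Lambda(2-w,\ov\psi)$, where
\begin{equation}\label{hecke}
\epsilon=i^{-g}\,\frac{\eta^\Theta}{|\eta^\Theta|}\,\frac1{\sqrt{\N\ff}}\sum_{\alpha\in(\CO_K/\ff)^\times}\psi_\ff(\alpha)\,\e\bigl(\Tr(\alpha/\eta)\bigr).
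\end{equation}

\begin{proof}[Proof of Theorem \ref{root}]
By Proposition \ref{character}, formula \eqref{hecke} applies with $\psi_\ff=\xi\rho$, $\ff=(m\gamma\Pi)$ and $\eta=mp\gamma$. Here $\epsilon=\epsilon_{r,s,t;\delta}$, which is $\pm1$ because the $L$-function has real coefficients.

We have $\rho(\ov\alpha)=\rho(\alpha)^{-1}$, since $\delta$ is real. As $\ov{p\gamma}=\pm p\gamma$ and $\rho$ has odd order, it follows that $\rho(p\gamma)=1$. Write $\alpha=my+p\gamma z$, with $y\in(\CO_K/\gamma\Pi)^\times$ and $z\in(\CO_K/m)^\times$. Then \eqref{hecke} becomes
\begin{equation}\label{split}
\epsilon=\epsilon_0\leg mp\frac{G}{m^g},
\end{equation}
where
\[\epsilon_0=i^{-g}\frac{\gamma^\Theta}{|\gamma^\Theta|}\frac{1}{\sqrt{\N(\gamma\Pi)}}\sum_y\xi(y)\,\e\Bigl(\Tr\frac{y}{p\gamma}\Bigr),\qquad G=\sum_z\rho(z)\,\e\Bigl(\Tr\frac zm\Bigr).\]

If $d=0$, then $y$ runs over $\F_p^\times$. Gauss's evaluation $\sum_a\leg ap\omega^a=i^{g^2}\sqrt p$ gives
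\[\epsilon_0=\frac{i^{-g}}{\sqrt p}\sum_{a\in\F_p^\times}\leg ap\omega^{-a}=i^{-g-g^2}=\leg2p.\]
If $d\neq0$, write $y=a(1+u\Pi)$ with $1\leq a\leq p-1$ and $0\leq u\leq p-1$. Then $\xi(y)=\leg ap\omega^{-2du}$, and $\Tr(y/\Pi)=(p-1)au$ because $\Tr(1/\Pi)=0$. By Lemma \ref{type},
\[\epsilon_0=-\leg{-2rsn}{p}\frac1p\sum_{a,u}\leg ap\omega^{-(2d+a)u}=-\leg{-2rsn}{p}\leg{-2d}{p}=-\leg{2rsnd}{p}\leg2p.\]
In both cases $\epsilon_0=(-1)^\beta\leg2p$.

It is now enough to know $G$ modulo $\Pi$, in the ring of all algebraic integers. The values of $\rho$ are congruent to $1$. The additive character $\e(\Tr(z/m))$ is nontrivial on each of the $k$ factors of $\CO_K/m=\prod_{V\mid\delta}\CO_K/V$, as $m$ is prime to the different, so its sum over the nonzero elements of each factor is $-1$. Hence $G\equiv(-1)^k$. Since $m^g\equiv\leg mp$, equation \eqref{split} gives $\epsilon\equiv(-1)^k\epsilon_0\pmod\Pi$. Both sides are $\pm1$, so they are equal.
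\end{proof}

\section{Selmer Groups}
\subsection{The descent map}
Above each of $x=0,\delta,\infty$ lies a single point of $C$. These points $P_0,P_\delta,P_\infty$ are rational, and $x$ has divisor $p(P_0-P_\infty)$. The class of $P_0-P_\infty$ is nonzero and fixed by $\omega$, so it generates the group $J[\Pi]$ of order $p$. The automorphism $\omega$ preserves the canonical polarization, so the isogeny dual to $\Pi$ is $\ov\Pi=-\Pi$. The Weil pairing with $P_0-P_\infty$ therefore identifies $J[\Pi]$ with $\mu_p$, and $\RH^1(E,J[\Pi])$ with $E^\times/E^{\times p}$ for every field $E\supset K$.

For a finite place $V$ of $K$, let $W_V\subset K_V^\times/K_V^{\times p}$ be the image of $J(K_V)$ under the Kummer map. The complex places impose no condition, so
\[\Sel=\{\alpha\in K^\times/K^{\times p}:\alpha\in W_V\text{ for all finite }V\}.\]
We use the following general facts about descent.
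\begin{enumerate}
\item[(D1)] The group $W_V$ consists of the classes of $x(D)=\prod x(P)^{n_P}$, where $D=\sum n_PP$ runs over the $K_V$-rational divisors of degree zero that avoid $P_0$ and $P_\infty$ \cite[Theorem 2.3]{Sch}.
\item[(D2)] By Tate's local duality, the Kummer images for an isogeny and for its dual are exact annihilators of each other \cite[I, Corollaries 2.3 and 3.4]{Mil}. So $W_V$ is its own annihilator under the Hilbert symbol.
\item[(D3)] If $V\nmid p\delta$, then $J$ has good reduction at $V$, and $W_V$ is the group of unramified classes, that is, of classes of units \cite[I, Proposition 3.8]{Mil}.
\end{enumerate}
The space $K_V^\times/K_V^{\times p}$ has dimension $2$ for $V\nmid p$ and dimension $p+1$ for $V=\Pi$. So (D2) gives
\begin{equation}\label{dimension}
\dim W_V=1\quad(V\nmid p),\qquad\dim W_\Pi=g+1.
\end{equation}
As $C$ and $x$ are defined over $\Q$, (D1) shows that complex conjugation carries $W_V$ to $W_{\ov V}$. In particular it preserves $\Sel$.

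\subsection{Local descent outside $p$}
\begin{lem}\label{outside}
If $V\mid\delta$, then $W_V$ is generated by $\delta$.
\end{lem}
\begin{proof}
We have $f(1)\equiv\pm1\pmod V$, so Hensel's lemma gives a point $Q\in C(K_V)$ with $x(Q)=1$. Then $\delta=x(P_\delta-Q)$ lies in $W_V$. It is a nontrivial class because $p\nmid\ord_V\delta$, and $\dim W_V=1$.
\end{proof}

\subsection{Local descent at $p$}
Write $E=K_\Pi=\Q_p(\lambda)$, where $\lambda^{p-1}=-p$, and let $L$ be the unramified quadratic extension of $E$. We have the congruence of polynomials
\[\lambda^{-p}\bigl((1+\lambda T)^p-1\bigr)\equiv T^p-T\pmod\lambda.\]
The map $T\mapsto T^p-T$ vanishes on $\F_p$, and its image on $\F_{p^2}$ is the kernel of the trace. Hensel's lemma thus shows that $(1+\lambda\CO_E)^p=1+\lambda^{p+1}\CO_E$, and that for $a\in\CO_L$
\begin{equation}\label{power}
1+a\lambda^p\in L^{\times p}\quad\text{if}\quad\Tr_{L/E}(a)\equiv0\pmod\lambda.
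\end{equation}
In particular $(1+\lambda\CO_E)/(1+\lambda^{p+1}\CO_E)$ embeds in $E^\times/E^{\times p}$. For $1\leq l\leq p$, we say that the class of $u\in E^\times$ has \emph{level} $l$ if $\ord_\lambda(u-1)=l$. Classes of distinct levels are linearly independent.

\begin{prop}\label{atp}
The space $W_\Pi$ has a basis made of one class of level $g+1-\beta$ and one class of each of the levels $g+2,\dots,p$. Consequently
\[\dim W_\Pi^+=\fl{\frac{p+1}{4}}+(-1)^g\beta.\]
\end{prop}
\begin{proof}
Choose $b\in\CO_L$ with $b^2=2d/(rsn)$. If $\beta=1$, then $b$ is a unit of $E$. If $\beta=0$, then $b=0$ or $b\notin E$, and so $\Tr_{L/E}(b)=0$.

For $z\in\CO_L$ put $X(z)=x_0(1+s\lambda^gz)$. We have
\[f\bigl(x_0(1+sT)\bigr)=A(1+sT)^r(1-rT)^s=A\Bigl(1-\frac{rsn}{2}T^2+\cdots\Bigr).\]
For $T=\lambda^gz$ the omitted terms are divisible by $\lambda^{p+1}$: indeed $3g\geq p+1$ if $p\geq5$, and there are no such terms if $p=3$. Moreover $A^{1-p}\equiv1-dp=1+d\lambda^{p-1}$ modulo $p^2$, and $\lambda^{p+1}$ divides $p^2$. Hence
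\begin{equation}\label{key}
A^{-p}f(X(z))\equiv1+\frac{rsn}{2}(b^2-z^2)\lambda^{p-1}\pmod{\lambda^{p+1}}.
\end{equation}
The right side is congruent to $1$ for $z=\pm b$ and for $z=b+\lambda^l$ with $l\geq2$. It is congruent to $1-rsnb\lambda^p$ for $z=b+\lambda$. By \eqref{power}, there is therefore a point $Q_z\in C(L)$ with abscissa $X(z)$ for $z=b$ and for each of the $g+1$ values
\[z=b+\lambda^l\quad(2\leq l\leq g+1),\qquad z=\begin{cases}b+\lambda&\text{if }\beta=0,\\-b&\text{if }\beta=1.\end{cases}\]

For these values $z-b$ lies in $E$, and $l=\ord_\lambda(z-b)$ runs through $2,\dots,g+1$ and $1-\beta$. Apply (D1) to the sum of $Q_z-Q_b$ and its conjugate over $E$. We find that $W_\Pi$ contains the class of
\[\N_{L/E}\frac{X(z)}{X(b)}=\N_{L/E}\Bigl(1+\frac{s\lambda^g(z-b)}{1+s\lambda^gb}\Bigr)\equiv1+2s\lambda^g(z-b)\pmod{\lambda^{g+l+1}},\]
which has level $g+l$. These $g+1$ classes have the stated levels, and by \eqref{dimension} they form a basis.

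Complex conjugation preserves the filtration by levels, and it acts on the graded piece of level $l$ by $(-1)^l$ because $\ov\Pi=-\Pi$. So $\dim W_\Pi^+$ is the number of even levels in the basis. There are $\fl{(p+1)/4}$ even numbers among $g+1,\dots,p$, and replacing $g+1$ by $g$ changes the count by $(-1)^g$.
\end{proof}

\subsection{The two eigenspaces of the Selmer group}
We recall the Greenberg--Wiles form of global duality \cite[Theorem 8.7.9]{NSW}. Let $M$ be a finite Galois module over $F$ killed by $p$, and let $M^*=\mathrm{Hom}(M,\mu_p)$. For each place $v$ of $F$ let $\CL_v\subset\RH^1(F_v,M)$ be a subgroup, equal to the unramified subgroup for almost all $v$, and let $\CL_v^\perp\subset\RH^1(F_v,M^*)$ be its annihilator under the local Tate pairing. Then the groups of global classes satisfying these local conditions are related by
\begin{equation}\label{GW}
\begin{split}
\dim\RH^1_\CL(F,M)-\dim\RH^1_{\CL^\perp}(F,M^*)={}&\dim\RH^0(F,M)-\dim\RH^0(F,M^*)\\
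&+\sum_v\bigl(\dim\CL_v-\dim\RH^0(F_v,M)\bigr).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{selmer}]
Take $M=\mu_p$, so that $M^*=\Z/p\Z$. Over $K$ we identify $M^*$ with $\mu_p$ by $1\mapsto\omega$, and this identification changes sign under complex conjugation. Since $[K:F]=2$ is prime to $p$, restriction gives
\[\RH^1(F,M)=(K^\times/K^{\times p})^+,\qquad\RH^1(F,M^*)=(K^\times/K^{\times p})^-.\]
For a finite place $v$ of $F$, put $H_v=\bigoplus_{V\mid v}K_V^\times/K_V^{\times p}$ and $W_v=\bigoplus_{V\mid v}W_V$. In the same way $\RH^1(F_v,M)=H_v^+$ and $\RH^1(F_v,M^*)=H_v^-$. The Tate pairing between these two spaces is perfect, and it is a nonzero multiple of the sum of the Hilbert symbols at the places $V\mid v$.

Set $\CL_v=W_v^+$. By (D2), $W_v^-$ annihilates $\CL_v$, and
\[\dim W_v^++\dim W_v^-=\tfrac12\dim H_v=\dim H_v^-.\]
So $\CL_v^\perp=W_v^-$. At the real places $\RH^1$ vanishes for both modules. The left side of \eqref{GW} is therefore $\dim\Sel^+-\dim\Sel^-$.

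On the right side the global terms give $0-1$. The group $\RH^0(F_v,\mu_p)$ has dimension $1$ if $v$ splits in $K$, and is trivial otherwise. So the local terms are as follows.
\begin{itemize}
\item A real place contributes $0$. So does a finite place $v\nmid p\delta$, where $\CL_v$ is the unramified subgroup by (D3).
\item A split place $v\mid\delta$ contributes $1-1=0$, since conjugation exchanges the lines $W_V$ and $W_{\ov V}$.
\item An inert place $v\mid\delta$ contributes $1$, by Lemma \ref{outside}.
\item The place above $p$ contributes $\dim W_\Pi^+$.
\end{itemize}
The total is $-1+k_0+\dim W_\Pi^+$, and Proposition \ref{atp} finishes the proof.
\end{proof}

\section{The Parity Conjecture}
\begin{proof}[Proof of Theorem \ref{main}]
The $\CO_K$-module $J(K)$ is finitely generated and $\dim J(K)[\Pi]=1$, so $\dim J(K)/\Pi J(K)$ exceeds its rank by one. The exact sequence
\[0\to J(K)/\Pi J(K)\to\Sel\to\Sha(J_{/K})[\Pi]\to0\]
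then gives $S_{r,s,t;\delta}=\dim\Sel-1$. The split primes dividing $\delta$ come in conjugate pairs, so $k\equiv k_0\pmod2$. By Theorem \ref{selmer},
\[S_{r,s,t;\delta}\equiv\dim\Sel^+-\dim\Sel^-+1\equiv k+\beta+\fl{\frac{p+1}{4}}\pmod2.\]
Since $\leg2p=(-1)^{\fl{(p+1)/4}}$, Theorem \ref{root} shows that $(-1)^{S_{r,s,t;\delta}}=\epsilon_{r,s,t;\delta}$.
\end{proof}

Shu's hypotheses have the further effect of killing one eigenspace. This gives the formula of \cite[Theorem 1.6]{Shu}, where $s=1$ and the quantity called $B$ is congruent to $2rsnd$ times a nonzero square.

\begin{coro}
If $p\geq5$ is regular and $\delta$ satisfies $(\mathbf I)$, then $\Sel^-=0$ and
\[\dim\Sel=k-1+\fl{\frac{p+1}{4}}+(-1)^g\beta.\]
\end{coro}
\begin{proof}
By $(\mathbf I)$ and Lemma \ref{outside}, we have $W_V^-=0$ for $V\mid\delta$. At the other finite places $W_V$ consists of classes of units. A class in $\Sel^-$ therefore has all its valuations divisible by $p$, and by regularity it is represented by a unit $u$. The class of $u^2$ is that of the root of unity $u/\ov u$, so the class of $u$ is a power of $\omega$. But $\omega$ has level $1$, while the nontrivial classes in $W_\Pi$ have level at least $g\geq2$. Hence $\Sel^-=0$, and Theorem \ref{selmer} applies with $k_0=k$.
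\end{proof}

\end{document}
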